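\documentclass{article}
\usepackage[round]{natbib}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{quest}[theo]{Question}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}

\title{The probability of a transitive majority relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(n,k)$ be the probability that the majority relation is transitive when an odd number $k$ of voters rank $n$ alternatives independently and uniformly at random. We show that for each fixed $k\geq3$ and all large $n$ we have $P(n,k)=(n!)^{-\Theta(\sqrt k)}$, with absolute implied constants. The lower bound comes from class-alternating schemes. These resemble the set-alternating schemes of \cite{KMRZ}: partitions of the alternatives decide which of two opposed voters must agree with a societal axis. An entropy argument gives the matching upper bound. It follows that the largest transitive subtournament in a random $k$-voter majority tournament on $N$ vertices has size $N^{\Theta(1/\sqrt k)}$.

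We also treat all $n$ and $k$ simultaneously, and show that $-\log P(n,k)$ equals $n\min\{\sqrt k,n^{2/3}\}$ up to a factor $O(\log^2n)$. The exponent $5/3$, known in the limit of infinitely many voters, therefore takes over at about $k=n^{4/3}$.
\end{abstract}

\section{Introduction}
The most basic probabilistic model of an election is the impartial culture, in which every voter picks a ranking uniformly at random. With three alternatives, majority voting in this model is transitive more than nine times out of ten \citep{Guilbaud}. With many alternatives transitivity is rare, and it is an old problem to say how rare \citep{DP,Kelly,GF}.

One way to obtain a transitive outcome is for all voters to choose from a Condorcet domain, such as the single-peaked domain. This restricts every voter severely, and for $k$ voters it has probability $(n!)^{-\Omega(k)}$. A second way is to divide the voters into a majority who share one ranking and a minority who are free. This has probability $(n!)^{-\Theta(k)}$, so one might expect the true exponent to be linear in $k$.

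\cite{KMRZ} obtained large Condorcet domains by dividing the alternatives rather than the voters. Their set-alternating schemes use two dual conditions, each a weak form of agreement with a societal axis, and a partition of the alternatives decides which one is imposed on a given triple. Our construction of profiles also divides the alternatives. Most voters are arranged in couples, each couple with its own partition of the alternatives, and the partition decides which member of the couple must agree with the axis on a given pair. In the resulting \emph{class-alternating} schemes, only about $\sqrt k$ voters have their rankings prescribed, and the others are almost free. The exponent drops from order $k$ to order $\sqrt k$.

Most of our work goes into showing that this order is correct. That part uses other tools, but follows the shape of the construction. Either the voters are tied together so tightly that this alone is expensive, or about $\sqrt k$ of them can be turned against the majority at once. In the second case the remaining voters must supply a margin of order $\sqrt k$ at most scales, which is equally expensive. The main results are Theorems~\ref{th:fixed} and~\ref{th:all}.

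\subsection{Related literature}
Early work gave formulas and numerical values for small $n$ and $k$ \citep{DP,GF}. For the weaker event that a Condorcet winner exists, \cite{Sauermann} found the asymptotic probability for every fixed electorate. For transitivity, Mossel showed that $\lim_{k\to\infty}P(n,k)=\exp(-\Theta(n^{5/3}))$; see \cite{Mossel}. For fixed $k$, the bounds of \cite{GP} on pattern-avoiding tuples of permutations give $P(n,k)\leq C_k^n(n!)^{-1/(k-1)}$. This exponent tends to zero as $k$ grows. To our knowledge the correct dependence on $k$ was not known, either for fixed $k$ or when $n$ and $k$ grow together.

The problem also arises in Ramsey theory. \cite{MSW} constructed $k$-voter majority tournaments on $N$ vertices whose transitive subtournaments have size $N^{O(\log\log k/\log k)}$. \cite{SY} proved that a transitive subtournament of size $N^{\Omega(1/k)}$ always exists, and raised the corresponding question for random profiles. Corollary~\ref{cor:ramsey} determines the order of the exponent in the random case.

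The set-alternating schemes have led to further large Condorcet domains, most recently in \cite{spin}. Our results do not concern the maximum size of such domains.

\subsection{Overview of the paper}
Section~\ref{sec:prelim} fixes notation and lists the results we use. Section~\ref{sec:scheme} introduces class-alternating schemes and gives all lower bounds on $P(n,k)$. Upper bounds for fixed and for large electorates are proved in Sections~\ref{sec:fixed} and~\ref{sec:large}. Section~\ref{sec:main} combines them, and Section~\ref{sec:disc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
The alternatives are $[n]=\{1,\dots,n\}$ with $n\geq3$, and the \emph{societal axis} is the order $12\dots n$. The number $k\geq3$ of voters is odd. Logarithms are natural, and $c,c',C$ denote positive absolute constants which may change from line to line.

We give alternative $p$ a point $x_p=(x_{p,1},\dots,x_{p,k})$, chosen independently and uniformly from $[0,1]^k$. Voter $i$ prefers $p$ to $q$ if $x_{p,i}<x_{q,i}$. The \emph{margin} is
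\[
m(x,x')=\sum_{i=1}^k\sgn(x'_i-x_i),\qquad m_{pq}=m(x_p,x_q).
\]
Let $\A$ be the event that $m_{pq}>0$ for all $p<q$. By symmetry $P(n,k)=n!\Pr(\A)$. We will use the decomposition
\begin{equation}\label{eq:split}
\sgn(y-x)=2(y-x)+\psi(x,y),\qquad x,y\in[0,1].
\end{equation}
Here $\psi$ is antisymmetric, $|\psi|\leq1$, and $\psi$ has integral zero in each variable.

We write $\KL$ for relative entropy and $I$ for mutual information. If $Y$ takes values in a product of intervals and finite sets, its \emph{deficit} given $Z$ is
\[
\D(Y\mid Z)=\E\,\KL\big(\mathrm{law}(Y\mid Z)\,\|\,\text{uniform}\big).
\]
The chain rule gives
\[
\D(Y,Y'\mid Z)=\D(Y\mid Z)+\D(Y'\mid Y,Z),\qquad \D(Y\mid Z,Z')-\D(Y\mid Z)=I(Y;Z'\mid Z)\geq0.
\]
We freely use data processing, Pinsker's inequality $\|\mu-\mu'\|_1^2\leq2\KL(\mu\|\mu')$, the variational inequality $\E_\mu f\leq\KL(\mu\|\mu')+\log\E_{\mu'}e^f$, and Hoeffding's inequalities. In particular, if $U$ is a sum of at most $d$ independent centred variables in $[-1,1]$, then
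\begin{equation}\label{eq:subg}
\E\exp(\theta U^2/d)\leq(1-2\theta)^{-1/2}\qquad(0\leq\theta<1/2).
\end{equation}
Three further results are needed.
\begin{itemize}
\item \citep{Marton} A random vector $a\in\{0,1,2\}^M$ with deficit $\kappa$ can be coupled to a uniform vector so that their expected Hamming distance is at most $\sqrt{M\kappa/2}$.
\item \citep{KR} Let $X_1,\dots,X_k$ be independent and let $Z=\max_w\sum_if_{w,i}(X_i)$, where $w$ runs over a finite set. Suppose that each $f_{w,i}(X_i)$ is centred and bounded by $b$ in absolute value, and that each sum has variance at most $v$. Then for $t>0$ we have $\Pr(Z\leq\E Z-t)\leq\exp(-t^2/(2v+4b\E Z+3bt))$.
\item \citep{Erdos} A subset of $[Q]^k$ containing no product of $k$ three-element sets has size at most $C_kQ^{k-\gamma}$, where $\gamma=3^{1-k}$.
\end{itemize}

\section{Class-alternating schemes}\label{sec:scheme}

\begin{definition}
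Let $k=\ell+2h$, and let $c_1,\dots,c_h\colon[n]\to\{0,\dots,Q-1\}$ be partitions of the alternatives into numbered classes. In the \emph{class-alternating scheme} generated by these partitions, $\ell$ voters, the \emph{leaders}, rank the alternatives according to the axis. The other voters form $h$ \emph{couples}. In couple $j$ the first voter ranks the classes of $c_j$ in ascending order, and the second ranks them in descending order. Inside each class both are free.
\end{definition}

For a pair $p<q$, the first voter of couple $j$ must thus agree with the axis when $c_j(p)<c_j(q)$, and the second must when $c_j(p)>c_j(q)$.

\begin{lemma}\label{lem:scheme}
If every two alternatives share a class in fewer than $\ell/2$ of the partitions, then every profile obeying the scheme has the axis as its majority relation.
\end{lemma}
\begin{proof}
Let $p<q$. The leaders contribute $\ell$ to $m_{pq}$. A couple contributes $0$ if $p$ and $q$ lie in different classes, and at least $-2$ otherwise.
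\end{proof}

Table~\ref{tab:ex} shows an example. For large $n$ we take the partitions from a Reed--Solomon code.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
Couple & Class 0 & Class 1 & Class 2\\
\midrule
1 & $1,2,3$ & $4,5,6$ & $7,8,9$\\
2 & $1,6,8$ & $2,4,9$ & $3,5,7$\\
3 & $1,5,9$ & $3,4,8$ & $2,6,7$\\
\bottomrule
\end{tabular}
\caption{A scheme for $n=k=9$ with three leaders. Any two alternatives share at most one class, so all $6^{18}$ profiles obeying the scheme are transitive.}\label{tab:ex}
\end{table}

\begin{prop}\label{prop:boxes}
If $n\geq k^{2\sqrt k}$, there are disjoint boxes $R_1,\dots,R_n\subset[0,1]^k$, each of volume at least $n^{-4\sqrt k}$, such that $m(x,x')>0$ whenever $x\in R_p$, $x'\in R_q$ and $p<q$. Hence $P(n,k)\geq\exp(-4\sqrt k\,n\log n)$.
\end{prop}
\begin{proof}
Put $D=\lceil\sqrt{k/2}\rceil$, $\ell=2D-1\leq k$ and $h=(k-\ell)/2$. Choose a prime $Q$ with $n^{1/D}\leq Q\leq2n^{1/D}$, so that $Q\geq k>h$. Assign distinct polynomials $f_p$ of degree less than $D$ over $\mathbb F_Q$ to the alternatives, and let $c_j(p)=f_p(j)$. Two alternatives share a class in at most $D-1<\ell/2$ partitions.

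The box $R_p$ has side $((p-1)/n,p/n)$ for each leader. For the first voter of couple $j$ its side is $(c_j(p)/Q,(c_j(p)+1)/Q)$, and for the second it is the mirror image of this interval. Lemma~\ref{lem:scheme} gives the claim on margins. The volume $v$ of a box satisfies
\[
\log(1/v)=\ell\log n+2h\log Q\leq(2\sqrt{2k}+1)\log n+k\log2\leq4\sqrt k\log n.\qedhere
\]
\end{proof}

\subsection{Larger electorates}
When $k$ is large compared with $\log n$, the couples can be dropped, since unrestricted voters nearly cancel by themselves.

\begin{prop}\label{prop:lead}
We have $-\log P(n,k)\leq C\sqrt k\,n\log^{3/2}n$.
\end{prop}
\begin{proof}
Let $\ell=\min\{k,\lceil2\sqrt{k\log n}\rceil\}$. The first $\ell$ voters follow the axis with probability $(n!)^{-\ell}$. The others contribute at most $-\ell$ to a given margin with probability at most $n^{-2}$, by Hoeffding's inequality. Hence $\Pr(\A)\geq(n!)^{-\ell}/2$.
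\end{proof}

For still larger $k$ it is cheaper to bias every voter slightly.

\begin{prop}\label{prop:soft}
Let $d=\lceil n^{2/3}\rceil$. If $k\geq6400\,d^2\log n$, then $-\log P(n,k)\leq Cn^{5/3}\log n$.
\end{prop}
\begin{proof}
Put $b=40\sqrt{(\log n)/k}$, so that $bd\leq1/2$. We define a law $\mu$ on profiles with independent voters of two types. Let $y_1,\dots,y_n$ denote the coordinates of one voter.

For $(k+1)/2$ voters, the $y_p$ are independent with densities $1+\theta_p(2y-1)$, where $\theta_p=bp/d\leq1/2$. By \eqref{eq:split},
\[
\E\sgn(y_q-y_p)=b(q-p)/(3d).
\]
The relative entropy of such a voter with respect to the uniform law is at most $\sum_p\theta_p^2\leq b^2n^3/d^2$.

For the other voters, $y_q$ has conditional density $1+b\sum_{r\in N_q}\sin2\pi(y-y_r)$ given $y_1,\dots,y_{q-1}$, where $N_q=\{r\geq1:q-d\leq r<q\}$. This law is invariant under rotations modulo 1, so each $y_q$ is uniform. With $z_q=e^{2\pi iy_q}$ we have
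\[
\E(z_q\mid y_1,\dots,y_{q-1})=\frac{ib}2\sum_{r\in N_q}z_r.
\]
Induction on $q$ gives $|\E z_q\bar z_p|\leq\frac b2(1+db)\leq b$ for all $p<q$. Integrating over $y_q$ first, we find
\[
\E\sgn(y_q-y_p)=\frac b\pi\sum_{r\in N_q}\E\cos2\pi(y_p-y_r)\geq\frac b\pi\Big(\mathbf 1_{q-p\leq d}-\frac12\Big).
\]
The relative entropy of such a voter is at most $\sum_q\frac{b^2}2\E|\sum_{r\in N_q}z_r|^2\leq b^2nd$.

Whether or not $q-p\leq d$, we get $\E_\mu m_{pq}\geq(k-1)b/(4\pi)\geq kb/20$. Hoeffding's inequality gives $\mu(m_{pq}\leq0)\leq n^{-2}$, so $\mu(\A)\geq1/2$. By data processing,
\[
-\log\Pr(\A)\leq2\KL(\mu\|\text{uniform})+2\log2\leq4kb^2n^{5/3}+2\log2.\qedhere
\]
\end{proof}

\section{Fixed electorates}\label{sec:fixed}

We first replace the profile by a single distribution, using the conditioning argument known as correlation rounding \citep{RT}.

\begin{definition}
A law $\nu$ of a pair $(u,x)\in[0,1]\times[0,1]^k$ is \emph{$\varepsilon$-ordered} if $u$ is uniform and two independent samples satisfy $\Pr(u<u',\ m(x,x')\leq0)\leq\varepsilon$. Its \emph{cost} is $K=\D(x\mid u)$.
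\end{definition}

\begin{lemma}\label{lem:pin}
Let $A=\log n-\frac1n\log P(n,k)$. There is an $(18A/n)$-ordered law of cost at most $9A$.
\end{lemma}
\begin{proof}
Condition on transitivity. Let $\tau_p\in[n]$ be the rank of $p$ in the majority order, and put $z_p=(\tau_p,x_p)$. The $z_p$ are exchangeable and $\D(z_1,\dots,z_n)=nA$. The numbers $d_r=\D(z_r\mid z_{<r})$ are nonnegative, have sum $nA$, and satisfy
\[
d_{r+1}-d_r=I(z_r;z_{r+1}\mid z_{<r})\geq0.
\]
Hence $d_{\lceil n/2\rceil+1}\leq3A$, and some $r\leq\lceil n/2\rceil$ has $d_r\leq3A$ and $d_{r+1}-d_r\leq6A/n$. By Markov's inequality we can fix a value of $z_{<r}$ for which $z_r$ has deficit at most $9A$ and $I(z_r;z_{r+1})\leq18A/n$. Let $\nu_0$ be the common conditional law of $z_r$ and $z_{r+1}$.

Let $G$ be the set of pairs in which the ranks differ and the point of smaller rank has positive margin. The pair $(z_r,z_{r+1})$ lies in $G$ almost surely. Data processing therefore gives $(\nu_0\times\nu_0)(G)\geq e^{-18A/n}\geq1-18A/n$.

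Under $\nu_0$ the rank is uniform on the $n-r+1$ unused ranks. If it is the $j$th of these, choose $u$ uniformly from the $j$th of $n-r+1$ equal subintervals of $[0,1]$. The law of $(u,x_r)$ has the required properties.
\end{proof}

The next lemma bounds how much one voter can support the axis, summed over all scales. Its proof is Zygmund's classical argument for the exponential integrability of conjugate functions \citep{Zygmund}. For $0<\rho<1$ let
\[
\Gamma(\theta)=\frac{2\rho\sin\theta}{1-2\rho\cos\theta+\rho^2},\qquad\lambda=\log\frac1{1-\rho}.
\]
The kernel $\Gamma$ is odd, nonnegative on $[0,\pi]$, and bounded by $2e^\lambda$. It has primitive $\log(1-2\rho\cos\theta+\rho^2)$. From this primitive we get, for $\lambda\geq2$ and every $t\in[0,\pi]$,
\begin{equation}\label{eq:mass}
\frac\lambda2\leq\frac1\pi\int_0^\pi|\Gamma(t'-t)|\,dt'\leq2\lambda.
\end{equation}

\begin{lemma}\label{lem:zyg}
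Let $(t,y)$ and $(t',y')$ be independent copies of a pair in which $t$ is uniform on $[0,\pi]$ and $y$ is real. Then $\E[\Gamma(t'-t)\sgn(y'-y)]\leq2I(t;y)+3$.
\end{lemma}
\begin{proof}
Fix a real number $y$. Let $g(t')=\E[\sgn(y'-y)\mid t']$, and put
\[
\Phi(z)=\frac1{2\pi}\int_0^\pi\frac{e^{it'}+z}{e^{it'}-z}\,g(t')\,dt',\qquad H_y(t)=\frac1{2\pi}\int_0^\pi\Gamma(t'-t)g(t')\,dt'.
\]
Then $\Phi$ is analytic in the unit disc, $|\operatorname{Re}\Phi|\leq1$, $\Phi(0)$ is real, and $H_y(t)=-\operatorname{Im}\Phi(\rho e^{it})$. Hence $\operatorname{Re}e^{i\Phi(\rho e^{it})}\geq e^{H_y(t)}\cos1$. The left side has mean $\cos\Phi(0)\leq1$ over $[0,2\pi]$. So the mean of $e^{H_y}$ over $[0,\pi]$ is at most $2/\cos1<4$.

This holds for every $y$. The variational inequality, applied to the law of $(t,y)$ and the product of its marginals, gives $\E H_y(t)\leq I(t;y)+\log4$. The expectation in the lemma equals $2\E H_y(t)$.
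\end{proof}

\begin{prop}\label{prop:core}
Let $k\geq16$ and $\Lambda=\log(1/\varepsilon)\geq5000\sqrt k$. Every $\varepsilon$-ordered law has cost $K\geq10^{-6}\sqrt k\,\Lambda$.
\end{prop}
\begin{proof}
Suppose that $K<10^{-6}\sqrt k\,\Lambda$. Put $M=\lfloor\sqrt k\rfloor$ and $L=\lfloor\Lambda/(4M)\rfloor$. Then $\sqrt k/2\leq M\leq k/4$, $L\geq\Lambda/(8M)$ and $3^{ML}\leq\varepsilon^{-1/2}$.

\emph{Step 1: finding $M$ nearly free voters.} Consider a partition of the voters into sets $S,J,R$ with $|J|=M$, and a depth $d\in\{0,\dots,L-1\}$. Let $B$ record the first $d$ ternary digits of $x_j$ for all $j\in J$, and let $a\in\{0,1,2\}^J$ record the next digits. Put $W=(u,x_S)$. For each value of $(B,W)$, let $\kappa$ be the deficit of $a$ and let $\iota=\sum_{i\in R}I(x_i;a)$, both computed under the conditional law. We claim that $S,J,R,d$ can be chosen so that
\begin{equation}\label{eq:free}
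\E(\kappa+\iota)\leq\frac{10MK}{kL}.
\end{equation}

List the voters in a uniformly random order $i_1,\dots,i_k$, and let $\delta_j$ be the average of $\D(x_{i_j}\mid u,x_{i_1},\dots,x_{i_{j-1}})$ over this order. The $\delta_j$ are nonnegative and nondecreasing, with sum $K$. Put $s_0=\lceil k/4\rceil$. Since $s_0+M\leq k/2+1$, we have $\delta_{s_0+M}\leq2K/k$. Choose $s$ uniformly from $\{0,\dots,s_0-1\}$. Let $S$ be the first $s$ voters and $J$ the next $M$. The chain rule over the digits gives
\[
\sum_{d<L}\E\kappa\leq\D(x_J\mid W),\qquad\sum_{d<L}\E\iota\leq\sum_{i\in R}I(x_i;x_J\mid W).
\]
Averaged over the order, the first bound is $\delta_{s+1}+\dots+\delta_{s+M}\leq2MK/k$, and the second is at most $k(\delta_{s+M+1}-\delta_{s+1})$. Averaged over $s$, the latter telescopes to at most $kM\delta_{s_0+M}/s_0\leq8MK/k$. This proves the claim.

Fix such a choice and put $e=12\kappa+\iota$, a function of $(B,W)$. By \eqref{eq:free},
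\begin{equation}\label{eq:e}
\E e\leq960K/\Lambda\leq M/64.
\end{equation}

\emph{Step 2: the other voters supply a margin.} From now on we first sample $B$, and then sample $(u,x)$ and $(u',x')$ independently given $B$. Primes refer to the second sample. Let $\beta_B=\Pr(u<u',\ m(x,x')\leq0\mid B)$. As $\nu$ is $\varepsilon$-ordered, $\sum_B\nu(B)^2\beta_B\leq\varepsilon$. There are at most $\varepsilon^{-1/2}$ values of $B$, so Cauchy--Schwarz gives
\[
\E\beta_B\leq\sum_B\nu(B)\sqrt{\beta_B}\leq\varepsilon^{1/4}.
\]
With $V=\Pr(m(x,x')\leq0\mid B,W,W')$ it follows that
\begin{equation}\label{eq:V}
\E[\mathbf 1_{u<u'}\sqrt V]\leq\varepsilon^{1/8}.
\end{equation}
Write $m(x,x')=m_J+m^*$, where $m_J$ is the contribution of the voters in $J$. We claim that
\begin{equation}\label{eq:margin}
\E[m^*\mid B,W,W']\geq M/4-e-e'-k3^M\sqrt V.
\end{equation}

Fix $B,W,W'$, and let $p,p'$ be the conditional laws of $a,a'$. Couple $a$ and $a'$ to uniform vectors $\tilde a$ and $\tilde a'$ as in Marton's inequality. Join the two couplings by setting $\tilde a'_j=\tilde a_j-1\bmod3$ for all $j\in J$. This gives a coupling $\chi$ of $p$ and $p'$. Given $(a,a')$, draw $x$ and $x'$ independently from their conditional laws.

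If $a_j=\tilde a_j$ and $a'_j=\tilde a'_j$, then voter $j$ contributes $\sgn(\tilde a'_j-\tilde a_j)$. This last quantity has mean $-1/3$, so
\[
\E_\chi m_J\leq-M/3+\sqrt{2M\kappa}+\sqrt{2M\kappa'}\leq-M/4+12\kappa+12\kappa'.
\]
Let $V_{a,a'}$ be the probability that $m\leq0$ given also $a$ and $a'$. Since $\chi(a,a')\leq\sqrt{p(a)p'(a')}$ and there are $9^M$ pairs,
\[
\Pr\nolimits_\chi(m\leq0)\leq\sum_{a,a'}\sqrt{p(a)p'(a')}\,V_{a,a'}\leq3^M\sqrt V.
\]
Thus $\E_\chi m\geq-k3^M\sqrt V$, and so $\E_\chi m^*\geq M/4-12\kappa-12\kappa'-k3^M\sqrt V$.

It remains to compare $\chi$ with the independent coupling. The voters in $S$ contribute the same amount under both. For $i\in R$, let $F_a$ be the law of $x_i$ given $a$ and let $F$ be its average, and define $F'_{a'}$ and $F'$ in the same way. Put $\omega(F,F')=\iint\sgn(y'-y)\,dF(y)\,dF'(y')$. This form is bilinear and $\chi$ has marginals $p,p'$. Hence the two expected contributions of voter $i$ differ by $\E_\chi\,\omega(F_a-F,F'_{a'}-F')$. By Pinsker's inequality its absolute value is at most
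\[
\tfrac12\E\|F_a-F\|_1^2+\tfrac12\E\|F'_{a'}-F'\|_1^2\leq I(x_i;a)+I(x'_i;a').
\]
Summing over $R$ gives $\iota+\iota'$, which proves \eqref{eq:margin}.

\emph{Step 3: summing over the scales.} Let $t$ be $\pi$ times the conditional distribution function of $u$ given $B$, evaluated at $u$. Given $B$, the variables $t$ and $t'$ are independent and uniform on $[0,\pi]$, and almost surely $t<t'$ exactly when $u<u'$. Choose $\rho$ so that $\lambda=\Lambda/16$. Exchanging the two samples changes the sign of both $\Gamma(t'-t)$ and $m^*$. So \eqref{eq:mass} and \eqref{eq:e}--\eqref{eq:margin} give
\begin{align*}
\E[\Gamma(t'-t)m^*]&=2\E[\mathbf 1_{t<t'}\Gamma(t'-t)m^*]\\
&\geq\frac{\lambda M}8-4\lambda\E e-4e^\lambda k3^M\varepsilon^{1/8}\\
&\geq\frac{M\Lambda}{256}-4k3^M\varepsilon^{1/16}\geq\frac{M\Lambda}{256}-1.
\end{align*}
On the other hand, $B$ is a function of $x_J$, so
\[
\sum_{i\notin J}I(t;x_i\mid B)\leq\sum_{i\notin J}\D(x_i\mid u,B)\leq\D(x_{S\cup R}\mid u,x_J)\leq K.
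\]
Lemma~\ref{lem:zyg}, applied conditionally on $B$ to each voter outside $J$, now gives $\E[\Gamma(t'-t)m^*]\leq2K+3k$. Since $3k+1\leq M\Lambda/512$, we obtain $K\geq M\Lambda/1024\geq\sqrt k\,\Lambda/2048$. This is a contradiction.
\end{proof}

\section{Large electorates}\label{sec:large}
Throughout this section $n$ is sufficiently large, $k\geq n^{4/3}$ and $d=\lfloor n^{2/3}\rfloor$. Thus $d^2\leq k$ and $d^3\leq n^2$. Let $\varphi\colon\mathbb Z\to[0,1]$ be the piecewise linear function which equals $1$ on $[n/4,3n/4]$ and vanishes outside $(n/8,7n/8)$. We study the weighted sum of margins
\[
Y=\sum_p\sum_{q=p+1}^{p+d}\varphi(p)\,m_{pq}.
\]
We show that $Y$ is unlikely to be large, and that on $\A$ it is unlikely to be small.

\begin{lemma}\label{lem:tail}
For $0<\alpha\leq1$ we have $\Pr(Y\geq\alpha\sqrt k\,nd)\leq\exp(-\alpha^2nd/288)$.
\end{lemma}
\begin{proof}
By \eqref{eq:split}, a voter with coordinates $y_1,\dots,y_n$ contributes $2\sum_pb_py_p+U$ to $Y$, where
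\[
b_p=\sum_{j=1}^d(\varphi(p-j)-\varphi(p)),\qquad U=\sum_qU_q,\qquad U_q=\sum_{p=q-d}^{q-1}\varphi(p)\psi(y_p,y_q).
\]
We have $\sum_pb_p=0$ and $|b_p|\leq8d^2/n$, so $\sum_pb_p^2\leq64nd$. By Hoeffding's lemma, $\E\exp(2t\sum_pb_py_p)\leq\exp(32t^2nd)$.

Now let $0\leq t\leq1/(4d)$ and $V_q=\int_0^1U_q^2\,dy_q$. The $U_q$ are martingale differences bounded by $d$. Since $e^z\leq1+z+z^2$ for $|z|\leq1$, we have $\E\exp(2tU-4t^2\sum_qV_q)\leq1$. Those $V_q$ for which $q$ lies in one residue class modulo $d$ are independent. The inequalities of Cauchy--Schwarz, H\"older and Jensen give in turn
\[
(\E e^{tU})^2\leq\E\exp\Big(4t^2\sum_qV_q\Big)\leq\prod_q\big(\E e^{4t^2dV_q}\big)^{1/d}\leq\prod_q\big(\E e^{4t^2dU_q^2}\big)^{1/d}.
\]
Given $y_q$, we can apply \eqref{eq:subg} to $U_q$ with $\theta=4t^2d^2\leq1/4$. Each expectation on the right is then at most $e^{2\theta}$, so $\E e^{tU}\leq\exp(4t^2nd)$.

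One more use of Cauchy--Schwarz, and the independence of the voters, give $\E e^{tY}\leq\exp(72t^2knd)$ for $0\leq t\leq1/(8d)$. Apply Markov's inequality with $t=\alpha/(144\sqrt k)$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $g$ be sufficiently large and $k\geq g^2$. For any $3g$ alternatives, the sum of $|m_{pq}|$ over their pairs is less than $g^2\sqrt k/28$ with probability at most $\exp(-cg^2)$.
\end{lemma}
\begin{proof}
Call $g$ of the alternatives \emph{rows}, and arrange the others in pairs $(q_j,q'_j)$ for $j\in[g]$. Put
\[
f_{ij}(y)=\tfrac12\big(\sgn(x_{q_j,i}-y)-\sgn(x_{q'_j,i}-y)\big).
\]
Up to sign, this is the indicator of the interval between $x_{q_j,i}$ and $x_{q'_j,i}$. Consider two conditions.
\begin{enumerate}
\item For every $j$, at least $k/4$ of these $k$ intervals have length in $[1/4,3/4]$.
\item For every $w\in\{\pm1\}^g$ we have $\sum_i\int_0^1\big(\sum_jw_jf_{ij}(y)\big)^2dy\leq8kg$.
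\end{enumerate}
Each interval has such a length with probability $1/2$, so the first condition fails with probability at most $ge^{-k/8}$. For fixed $y$ the $f_{ij}(y)$ are independent and symmetric. By Jensen's inequality and \eqref{eq:subg} with $\theta=1/4$, the second fails with probability at most $2^g2^{k/2}e^{-2k}$. Both bounds are at most $\exp(-cg^2)$. Fix the points of the paired alternatives so that both conditions hold.

For a row $p$, let $\xi\in\mathbb R^g$ have coordinates
\[
\xi_j=\sum_if_{ij}(x_{p,i})=(m_{pq_j}-m_{pq'_j})/2.
\]
Let $\tilde\xi$ be an independent copy, and put $Z=\|\xi-\tilde\xi\|_1=\max_w\langle w,\xi-\tilde\xi\rangle$. Each coordinate of $\xi-\tilde\xi$ is a sum of independent symmetric variables in $\{0,\pm1\}$. By the first condition its variance $\sigma^2$ lies in $[3k/32,k/2]$. Its fourth moment is at most $4\sigma^4$, so its mean absolute value is at least $\sigma/2$. Hence $g\sqrt k/7\leq\E Z\leq g\sqrt k$.

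By the second condition, the Klein--Rio inequality applies with $b=g$ and $v=16kg$. As $g\leq\sqrt k$, it gives $\Pr(Z\leq g\sqrt k/14)\leq e^{-cg}$. Therefore $\Pr(\|\xi\|_1\leq g\sqrt k/28)\leq e^{-cg/2}$. The rows are conditionally independent, so this event occurs for at least $g/2$ rows with probability at most $2^ge^{-cg^2/4}$. Otherwise the sum in the lemma is at least $g^2\sqrt k/28$.
\end{proof}

\begin{prop}\label{prop:large}
If $n$ is sufficiently large and $k\geq n^{4/3}$, then $P(n,k)\leq\exp(-cn^{5/3})$.
\end{prop}
\begin{proof}
Put $g=\lfloor d/3\rfloor\geq d/4$. Choose $s\geq n/(3d)$ disjoint blocks of $3g$ consecutive alternatives in $[n/4,3n/4]$. The blocks are independent. So the event in Lemma~\ref{lem:small} occurs for at least half of them with probability at most $2^s\exp(-cg^2s/2)\leq\exp(-c'nd)$.

If this does not happen and $\A$ holds, then all terms of $Y$ are nonnegative and
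\[
Y\geq\frac s2\cdot\frac{g^2\sqrt k}{28}\geq\frac{\sqrt k\,nd}{2688}.
\]
Lemma~\ref{lem:tail} now gives $\Pr(\A)\leq2\exp(-cnd)$. For large $n$ the factor $n!$ is absorbed by decreasing $c$.
\end{proof}

\section{The asymptotic decay rate}\label{sec:main}
We can now combine the bounds.

\begin{theo}\label{th:fixed}
There is an absolute constant $c>0$ such that, for every odd $k\geq3$ and all $n\geq n_0(k)$,
\[
\exp(-4\sqrt k\,n\log n)\leq P(n,k)\leq\exp(-c\sqrt k\,n\log n).
\]
\end{theo}
\begin{proof}
The lower bound is Proposition~\ref{prop:boxes}. Unanimous profiles are transitive, so $A\leq k\log n$ in Lemma~\ref{lem:pin}. For large $n$ that lemma therefore gives an $n^{-1/2}$-ordered law of cost at most $9A$. If $k\geq16$, Proposition~\ref{prop:core} gives $9A\geq\frac12\cdot10^{-6}\sqrt k\log n$. Hence
\[
-\log P(n,k)\geq(c'\sqrt k-1)\,n\log n,
\]
which proves the upper bound for all $k$ above an absolute constant.

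For each of the finitely many remaining $k$, any positive exponent suffices. Divide $[0,1]^k$ into $Q^k$ equal cells, where $Q=\lfloor n^{1/k}\rfloor$. A product of $k$ three-element sets contains three cells realising any prescribed profile on three alternatives, and in particular a cyclic one. So the cells occupied by a transitive profile contain no such product. There are at most $2^n$ sets of cells, and Erd\H os's theorem gives $P(n,k)\leq2^n(C_kQ^{-\gamma})^n$.
\end{proof}

\begin{theo}\label{th:all}
There are absolute constants $c,C>0$ such that, for all $n\geq3$ and all odd $k\geq3$,
\[
c\,n\min\{\sqrt k,n^{2/3}\}\leq-\log P(n,k)\leq C\,n\min\{\sqrt k,n^{2/3}\}\log^2n.
\]
\end{theo}
\begin{proof}
The second inequality follows from Proposition~\ref{prop:soft} when its hypothesis holds. Otherwise $\sqrt k\leq Cn^{2/3}\sqrt{\log n}$, and it follows from Proposition~\ref{prop:lead}.

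For the first inequality, disjoint sets of alternatives are independent, so $P(n,k)\leq P(n',k)^{\lfloor n/n'\rfloor}$ for $n'\leq n$. Take $n'=\min\{n,\lfloor k^{3/4}\rfloor\}$. If $n'$ is large enough for Proposition~\ref{prop:large}, we get $-\log P(n,k)\geq c\,n(n')^{2/3}$, as required. If not, then $\min\{\sqrt k,n^{2/3}\}$ is bounded and we take $n'=3$ instead. This suffices, since $P(3,k)<1$ for each $k$ and $P(3,k)$ tends to $0.912\ldots$ \citep{Guilbaud}.
\end{proof}

\begin{corollary}\label{cor:ramsey}
Fix an odd $k\geq3$, and let $k$ voters rank $N$ alternatives independently and uniformly. With probability tending to $1$ as $N\to\infty$, the largest set on which the majority relation is transitive has size between $\lfloor N^{1/(5\sqrt k)}\rfloor$ and $N^{C/\sqrt k}$.
\end{corollary}
\begin{proof}
For $n=\lfloor N^{1/(5\sqrt k)}\rfloor$, each box in Proposition~\ref{prop:boxes} has volume at least $N^{-4/5}$. With probability tending to $1$ all $n$ boxes are occupied, and one point from each gives a transitive set. For $n=\lceil(2N)^{1/(c\sqrt k)}\rceil$, Theorem~\ref{th:fixed} shows that the expected number of transitive $n$-sets is at most $N^nP(n,k)\leq2^{-n}$.
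\end{proof}

\begin{corollary}\label{cor:cd}
For every sufficiently large fixed odd $k$, the proportion of transitive profiles whose orders lie in a common Condorcet domain tends to $0$ as $n\to\infty$.
\end{corollary}
\begin{proof}
In such a profile any three voters have a transitive majority relation. Using disjoint triples of voters, its probability is at most $P(n,3)^{\lfloor k/3\rfloor}\leq\exp(-c\lfloor k/3\rfloor n\log n)$. Compare this with the lower bound in Theorem~\ref{th:fixed}.
\end{proof}

\section{Discussion}\label{sec:disc}
We have found the order of $\log P(n,k)$ for every fixed electorate, and found it up to logarithmic factors for all $n$ and $k$. For a fixed electorate, letting partitions of the alternatives choose between two opposed voters is optimal up to a constant factor in the exponent. By Corollary~\ref{cor:cd}, transitivity in a large random electorate is typically not explained by a domain restriction.

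We have not determined the leading constant in Theorem~\ref{th:fixed}, and our upper bound on $P(n,k)$ gives only a very small value for it.

\begin{quest}
Does $\beta_k=\lim_{n\to\infty}\frac{-\log P(n,k)}{n\log n}$ exist for every odd $k$, and does $\beta_k/\sqrt k$ converge?
\end{quest}

Theorem~\ref{th:all} leaves a gap of $\log^2n$. Some logarithm is necessary by Theorem~\ref{th:fixed}, while Mossel's result shows that none is needed in the limit of many voters. We expect it to disappear at the transition.

\begin{conj}
For $k\geq n^{4/3}$ we have $-\log P(n,k)=\Theta(n^{5/3})$.
\end{conj}

Proposition~\ref{prop:large} proves one half of this. Finally, Corollary~\ref{cor:ramsey} shows that random profiles cannot match the worst-case lower bound $N^{\Omega(1/k)}$ of \cite{SY}. If that bound is sharp, the examples will have to be structured.

\end{document}
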